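# The Negative Response Region of an Exactly Solved Transport Model Has a Boundary of Dimension Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lifted circle map defined by $F(x+1)=F(x)+1$ and $F(x)=ax+b$ for $|x|<\frac12$, with slope $a>2$ and bias $b$. Groeneveld and Klages discovered that its current $J(a,b)$ can run against the bias. Their plots suggested that the region where this happens has a fractal boundary. We prove that it does, and we measure it:

1) The boundary has Hausdorff dimension 2 and zero area.

2) Near every point $(a,0)$ with $a>2$ its dimension is at least $d(a)=\log\Lambda(a)/\log a>1$. Here $\Lambda(a)$ is the growth rate of the number of pairs of trajectories which stay in equal or mirror-image cells.

3) This local dimension is exactly $d(a)$ for all odd integers $a$, and for all $a$ outside a set of dimension zero. At $(3,0)$ it is $\log(13/3)/\log3$.

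## 1. Introduction

Piecewise linear maps of the line are among the simplest systems which transport particles by deterministic chaos. Klages and Dorfman [1] found that their diffusion coefficient depends very irregularly on the slope. Groeneveld and Klages [2] added a bias and gave exact series for the transport coefficients. Evaluating these series, they found *negative response*: regions of the parameter plane where $J$ and $b$ have opposite signs. The boundaries showed structure at every magnification, but its nature was left open.

Later work found the transport coefficients to be more regular than they look. The graph of $J$ has the same dimension as a smooth surface, and almost every level set of $J$ has dimension at most 1. One might therefore expect the boundary of the negative response region to have dimension 1.

We show that the level $J=0$ is exceptional. The current is determined by the two orbits which leave a discontinuity of $F$, and it vanishes if their cells always lie at equal distances from that discontinuity. Each time the orbits come back near it, they can switch between moving together and moving as mirror images. This freedom produces enough zeros of $J$ to raise the dimension above 1.

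### 1.1 Related results in the literature

1. The closest rigorous work is by Keller, Howard and Klages [3]. They proved that $J$ has modulus of continuity $O(\delta|\log\delta|)$, and that the graphs of the diffusion coefficient have integer dimension, as Koza [4] had conjectured. Limit laws for parameter increments in related families of maps appear in [5,6]. These results do not concern the sign of $J$. We know of no earlier proof that the boundary has dimension above 1.

2. The formula for $J$ in Lemma 1 is from [2]. Its proof is deferred there, so we derive it from Parry's density [7].

3. Our switching mechanism is a two-orbit version of the block flips which Lagarias and Maddock [8] used for level sets of the Takagi function. Section 4.1 adapts an argument of Furstenberg [9].

4. The upper bounds rest on a theorem of Shmerkin [10], stated in Section 5.3. The treatment of exceptional slopes follows ideas of Hochman [11]. Comparing two near-coincidences through a determinant follows Rapaport and Varjú [12]. Comparison with a self-similar measure built from long blocks is also used by Jordan and Rapaport [13].

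### 1.2 Outline of the paper

Section 2 sets up the symbolic description. Section 3 constructs $\Lambda$ and states the Theorem. Sections 4 and 5 prove the lower and upper bounds, and Section 6 lists corollaries.

## 2. The model and its current

Write $\lambda=(a,b)$, $z=1/a$, $\beta=b/(a-1)$ and $I=[-\frac12,\frac12]$. We always assume $a>2$. Constants $C,c>0$ may change from line to line.

By [3, Sect. 3.2 and Prop. 2], the map $F$ mod 1 has a unique invariant probability density on $I$. The current $J$ is the mean of $(a-1)y+b$ for this density, and it is locally Hölder continuous in $\lambda$ with every exponent below 1. Put
$$\mathcal N=\{\lambda:\ bJ(\lambda)<0\},\qquad \mathcal Z=\{\lambda:\ J(\lambda)=0\}.$$
Since $J(a,0)=0$, the boundary $\partial\mathcal N$, taken in the half-plane $a>2$, lies in $\mathcal Z$. The *local dimension* of a set $A$ is
$$\dim(A;\lambda)=\lim_{\varepsilon\to0}\dim_H\{\lambda_*\in A:|\lambda_*-\lambda|<\varepsilon\}.$$

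### 2.1 Words and paths

For a bounded integer sequence $(n_r)_{r\ge1}$, the only bounded solution of $n_r+y_r=ay_{r-1}+b$ is
$$y_r=\sum_{s\ge1}z^sn_{r+s}-\beta. \tag{1}$$
Let $\Sigma_\lambda$ be the compact, shift-invariant set of sequences for which all $y_r\in I$. These are the jump sequences of orbits of $F$. Let $B$ be a locally uniform bound for $|n_r|$.

We label the cells of the line by half-integers. A *path* is a sequence $(N_r)_{r\ge0}$ in $\mathbb Z+\frac12$ whose jumps $N_r-N_{r-1}$ form a member of $\Sigma_\lambda$. A *word* is a finite initial segment of a member of $\Sigma_\lambda$.

After a word $w$ of length $m$, the possible values of $y_m$ form an interval $I(w)$, where
$$I(\emptyset)=I,\qquad I(wn)=(aI(w)+b-n)\cap I .$$
The corresponding values of $y_0$ form the *cylinder* of $w$, an interval of length $z^m|I(w)|$. Cylinders of different words of equal length have disjoint interiors.

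Call $w$ *full* if $I(w)=I$. A full word can be followed by any member of $\Sigma_\lambda$. Among the one-letter extensions of a word, only the two extreme ones can fail to be full. Hence:

**(F)** A word has at most $2^k$ extensions by $k$ letters along which no further full word occurs.

There are at most $a^j$ full words of length $j$. So the number $\omega_m$ of words of length $m$ satisfies
$$\omega_m\le\sum_{j\le m}a^j2^{m-j}\le Ca^m. \tag{2}$$

### 2.2 The kneading sequences and the current

The *kneading sequences* $n^\pm\in\Sigma_\lambda$ are fixed by $y_0^\pm=\pm\frac12$ and $y_r^\pm\ne\mp\frac12$. Their paths $N^\pm$ start at $N_0^\pm=\mp\frac12$. The first $k$ letters of both sequences form the *$k$-code* of $\lambda$.

Call $\lambda$ *regular* if $|y_r^\pm|<\frac12$ for all $r\ge1$. The other parameters lie on countably many graphs of rational functions $b=b(a)$. The point $(a,0)$ is regular if $a$ is transcendental.

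Near a regular parameter each $k$-code is locally constant. At a regular parameter every $I(w)$ has positive length, because its endpoints are among the $y_r^\pm$ and these never return to $\pm\frac12$.

Define
$$P_\lambda(x)=\sum_{r\ge0}(N_r^+-N_r^-)x^r,\qquad Q_\lambda(x)=\sum_{r\ge0}\big((N_r^+)^2-(N_r^-)^2\big)x^r .$$

**Lemma 1.** We have $P_\lambda(z)=0$ and $(1-z)zP_\lambda'(z)\ge\frac{a-2}{a-1}$. Moreover
$$J=\frac{Q_\lambda(z)}{2zP_\lambda'(z)} .$$

*Proof.* Let $\chi_y$ be the indicator of $[-\frac12,y]$, and put $h=\sum_{r\ge0}z^r(\chi_{y_r^+}-\chi_{y_r^-})$. Counting preimages shows that the Perron–Frobenius operator sends $\chi_{y_r^+}-\chi_{y_r^-}$ to
$$z\big(n_{r+1}^+-n_{r+1}^-+\chi_{y_{r+1}^+}-\chi_{y_{r+1}^-}\big).$$
By (1), $\sum z^r(n_r^+-n_r^-)=1$, so $h$ is invariant. Also $h\ge1-\sum_{r\ge1}z^r=\frac{a-2}{a-1}$.

For either kneading path put $X_r=N_r+y_r+\beta$. Then $X_0=\beta$ and $X_{r+1}-N_r=a(y_r+\beta)$. Hence
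$$X_r=(1-z)N_r+zX_{r+1},\qquad (1-z)N_r^2+zX_{r+1}^2-X_r^2=(a-1)(y_r+\beta)^2 .$$
The first identity gives $X_r=(1-z)\sum_sz^sN_{r+s}$. Therefore $P_\lambda(z)=0$ and
$$\int h=\sum z^r(y_r^+-y_r^-)=(1-z)zP_\lambda'(z).$$
Sum the second identity with weights $z^r$ and subtract the results for the two paths. This gives $(1-z)Q_\lambda(z)=2J\int h$. ∎

**Lemma 2.** Let $U$ be a sufficiently small neighbourhood of a given parameter, and let $z_+=\sup_Uz$. Parameters $\lambda,\lambda_*\in U$ with the same $k$-code satisfy $|\lambda-\lambda_*|\le Ckz_+^k$.

*Proof.* We have $P_\lambda(z_*)=(P_\lambda-P_{\lambda_*})(z_*)=O(kz_+^k)$. By Lemma 1 and a uniform bound on $P_\lambda''$, also $|P_\lambda(z_*)|\ge c|z-z_*|$. Finally, $b$ is determined by $\beta=\sum z^sn_s^+-\frac12$. ∎

**Lemma 3.** If $2<a_0<a$ and $n\in\Sigma_{(a_0,0)}$, then
$$\Big|\sum_{s\ge1}a^{-s}n_s\Big|\le\frac12-\frac{(a-a_0)(a-2)}{2a(a-1)} .$$

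*Proof.* Substitute $n_s=a_0y_{s-1}-y_s$. The sum becomes $\frac{a_0}ay_0-(1-\frac{a_0}a)\sum_{s\ge1}a^{-s}y_s$, and $|y_s|\le\frac12$. ∎

## 3. Mirror pairs

### 3.1 The growth rate

Take $b=0$. Two finite or infinite paths form a *mirror pair* if $|N_r|=|N_r'|$ for all $r$. Let $R_m$ be the largest number of $m$-step mirror pairs with given starting cells. By symmetry, the starting cells $(s,s)$ and $(s,-s)$ give the same number. Since $R_{m+k}\le R_mR_k$, we can define
$$\Lambda(a)=\lim_{m\to\infty}R_m^{1/m},\qquad d(a)=\frac{\log\Lambda(a)}{\log a}.$$
By Lemma 3, $\Lambda$ is nondecreasing.

**Lemma 4.** $\max(4,a)<\Lambda(a)\le2a$.

*Proof.* Given $N$, its partner has at most two choices per step. With (2) this gives $\Lambda\le2a$.

*Proof that $\Lambda>4$.* Concatenate single cells $\pm\frac12$ and blocks
$$\pm\big(\underbrace{\tfrac12,\dots,\tfrac12}_L,\tfrac32,\underbrace{\tfrac12,\dots,\tfrac12}_L\big).$$
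By (1), $y_r=(1-z)\sum_{s\ge1}z^s(N_{r+s}-N_r)$. Hence $|y_r|\le z+2z^{L+1}<\frac12$ for large $L$, and all these concatenations are paths. In a mirror pair the two signs of each piece can be chosen in four ways. So $\Lambda$ is at least the positive root of $4x^{-1}+4x^{-2L-1}=1$, which exceeds 4.

*Proof that $\Lambda>a$.* Consider the nonempty full words with no nonempty proper full prefix. By (F) their cylinders cover $I$ up to a null set. So the weights $z^{|w|}$ form a probability law, and the length has an exponential tail.

The displacement of such a word is symmetric and has finite variance. The associated random walk on $\mathbb Z$ is therefore recurrent. Let $\mathcal C$ be the set of concatenations stopped at the first return of this walk to 0. It is a prefix code of full words, with $\sum_{v\in\mathcal C}z^{|v|}=1$.

The pairs of words $(v,v)$, $v\in\mathcal C$, define mirror pairs from $(\frac12,\frac12)$ back to $(\frac12,\frac12)$. So does the pair $\big(0^{L+2},\,(-1)(1)0^L\big)$, whose two words are full for large $L$ by (1). Its first letters differ, so adding it preserves the prefix property. The total weight now exceeds 1, and hence so does that of a finite subfamily. Concatenations from this subfamily grow at a rate above $a$. ∎

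### 3.2 The main result

**Theorem.** There is a set $E\subset(2,\infty)$ of Hausdorff dimension zero such that the following hold.

1. For every $a>2$, $\ \dim(\partial\mathcal N;(a,0))\ge d(a)>1$.
2. If $a\notin E$, or if $a$ is an odd integer, then $\dim(\partial\mathcal N;(a,0))=d(a)$. Moreover $\Lambda(3)=13/3$.
3. For every $a_0>2$, $\ \dim_H(\mathcal Z\cap\{a\ge a_0\})\le1+\log2/\log a_0$.

## 4. Construction of boundary points

Fix a transcendental $a_0>2$, a number $\theta$ with $\log\max(4,a_0)<\theta<\log\Lambda(a_0)$, and a small $\varepsilon>0$. We show that $\partial\mathcal N$ has dimension at least $\theta/\log(a_0+\varepsilon)$ within distance $\varepsilon$ of $(a_0,0)$. Part 1 then follows by letting $a_0\downarrow a$, since $\Lambda$ is nondecreasing.

### 4.1 A large set of infinite mirror pairs

Let $K_s$ be the compact set of infinite mirror pairs for slope $a_0$ which start at $(s,-s)$. Two pairs have distance $e^{-k}$ if they share exactly $k$ initial steps. We claim that $\dim_HK_s\ge\theta$ for some $s$.

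Suppose not. Then for each $s$ there are finitely many finite mirror pairs $\pi$, of positive lengths, such that $\sum e^{-\theta|\pi|}\le1$ and every member of $K_s$ begins with one of them. By König's lemma, every sufficiently long finite mirror pair from $(s,-s)$ also begins with one of them.

Choose $m$ with $\omega_me^{-\theta m}\le1$. If $|s|>Bm$, the only $m$-step mirror pairs from $(s,-s)$ are those with $N'=-N$, and we use these as the $\pi$. Only finitely many $s$ remain, so all lengths are uniformly bounded. For all large $n$ we get $R_n\le\max_s\sum_\pi R_{n-|\pi|}$. Induction gives $R_n\le Ce^{\theta n}$, contrary to the choice of $\theta$.

Fix $s$ as claimed. By (F), the pairs in which neither jump word is full from some time on have dimension at most $\log4$. Remove them. The remaining set $K$ has dimension at least $\theta$.

### 4.2 An entrance word

There are $a_1\in(a_0,a_0+\varepsilon/2)$ and $k_1\ge1$ such that, at the parameter $(a_1,0)$,
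$$y_{k_1}^+=0,\qquad |y_r^+|<\tfrac12\quad(1\le r\le k_1).$$

To see this, take a subinterval of slopes on which the $r$-code is constant. Derivatives with respect to $a$ satisfy $\dot y_1^+=\frac12$ and $\dot y_{i+1}^+=y_i^++a\dot y_i^+$, so $\dot y_r^+\ge ca_0^r$. The subinterval therefore has length at most $Ca_0^{-r}$.

Suppose that no $y_r^+$ ever vanished. Then the increasing function $ay_r^+$ would avoid the integers, and each subinterval would split into at most two at the next step. So $2^r$ intervals of length $Ca_0^{-r}$ would cover $(a_0,a_0+\varepsilon/2)$, which is impossible for large $r$.

Choose $a_1$ at which a zero occurs, and let $k_1$ be the first one. An earlier return to $\frac12$ would make the orbit periodic and free of zeros, so there is none. Put $u=(n_1^+,\dots,n_{k_1}^+)$.

### 4.3 From pairs to parameters

Let $v=0^L(e\,0^L)^j$, where $e=\pm1$ and $j\ge0$ are chosen so that $uv$ leads from cell $-\frac12$ to cell $s$. For any $n,n'\in\Sigma_{(a_0,0)}$ put
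$$n^+=uvn,\qquad n^-=(-u)(-v)n'.$$
Consider the equation $\sum_ra^{-r}(n_r^+-n_r^-)=1$. For $L=\infty$ it has the simple root $a_1$, by Lemma 1. For large $L$ it therefore has a root $a$ near $a_1$.

Choose $b$ so that $y_0^+=\frac12$ in (1). Then $y_0^-=-\frac12$. The parameter $\Phi(n,n')=(a,b)$ tends to $(a_1,0)$ as $L\to\infty$, uniformly in $n,n'$.

For large $L$ there is $\delta>0$, independent of $n,n'$, with
$$|y_r^\pm|\le\tfrac12-\delta\qquad(r\ge1). \tag{3}$$
For $r\le k_1$ this follows from Section 4.2 by continuity. Inside $v$ we have $|y_r^\pm|\le z+o(1)$. After $v$ it follows from Lemma 3. Hence $n^\pm$ are the kneading sequences of $\Phi(n,n')$. Fix $L$ so large that the range of $\Phi$ lies within $\varepsilon$ of $(a_0,0)$ and in a neighbourhood to which Lemma 2 applies.

For a pair in $K$ we have $|N_r^+|=|N_r^-|$ for all $r$. Thus $Q\equiv0$ and $J=0$.

A change $\Delta$ of the parameter changes $y_r^\pm$ by at most $C|\Delta|(a_0+\varepsilon)^r$, as long as the letters agree. By (3), parameters in the range of $\Phi$ with different $k$-codes are therefore at least $c(a_0+\varepsilon)^{-k}$ apart. So $\Phi$ has a Hölder inverse, and
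$$\dim_H\Phi(K)\ge\theta/\log(a_0+\varepsilon).$$

### 4.4 The current takes both signs nearby

Take a pair in $K$. At arbitrarily late times one of its two jump words, say $w'$, is full for the slope $a_0$. Let $w$ be the other word.

Since $a_0$ is transcendental, $I(w)$ has positive length. By (F), the extensions by $i$ letters which never become full cover a part of $I(w)$ of length at most $(2/a_0)^i$. So $w$ has a full extension $ww''$. Then $\pm w''$ are full as well. Append to $w'$ the one which preserves the mirror relation.

Both words are now full. Continue one of them by $0^\infty$, and the other by a unit jump away from the origin followed by $0^\infty$. The resulting series $Q$ is nonzero and all its coefficients have one sign. Exchanging the two continuations reverses that sign.

By Lemmas 1 and 2, every point of $\Phi(K)$ is thus a limit of points with $J>0$ and of points with $J<0$. Hence $\Phi(K)\setminus\{b=0\}\subset\partial\mathcal N$. Removing a line does not affect a dimension above 1, so Part 1 is proved. ∎

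## 5. Upper bounds

### 5.1 The exceptional slopes

Let $\mathcal G(H,n)$ consist of the polynomials $g=g_1g_2-g_3g_4$ with $g(0)\ne0$, where each $g_i\in\mathbb Z[x]$ has degree at most $n$ and coefficients bounded by $H$. Let $E$ be the set of slopes for which the following condition fails:

**(D)** For every $H$ there is an integer $D$ such that $|g(1/a)|\ge2^{-Dn}$ for all large $n$ and all $g\in\mathcal G(H,n)$.

The set $E$ contains all algebraic slopes. We check that $\dim_HE=0$.

The coefficient of $x^i$ in $g$ is at most $2H^2(i+1)$ in modulus. So $|g|\le C_H$ on $|x|\le\frac34$, while $|g(0)|\ge1$. By Jensen's formula, $g$ has at most $\nu=\nu(H)$ zeros $x_i$ in $|x|<\frac23$. Divide by their Blaschke product and apply Harnack's inequality. This gives $|g(x)|\ge c_H\prod|x-x_i|$ for $|x|\le\frac12$.

Hence the $x\in(0,\frac12)$ with $|g(x)|<2^{-Dn}$ are covered by $\nu$ intervals of length $C2^{-Dn/\nu}$. There are at most $(2H+1)^{4n+4}$ polynomials $g$. The points covered for infinitely many $n$ thus have dimension $O_H(1/D)$. Let $D\to\infty$ and take the union over $H$.

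### 5.2 Reduction to a counting problem

Until the end of Section 5.3, fix a regular $\lambda_0=(a,b)\in\mathcal Z$ with $a\notin E$. The function
$$\kappa(\lambda)=Q_\lambda'(z)/P_\lambda'(z)$$
is continuous at $\lambda_0$, since codes are locally constant there. Write $\kappa=\kappa(\lambda_0)$. If $b=0$ then $Q\equiv0$, so $\kappa=0$. For a path put
$$\Psi(N)=\sum_{r\ge1}z^r(N_r^2-\kappa N_r).$$

Fix starting cells $(s,s')$ and $t\in\mathbb R$, and count the $m$-step initial parts of pairs of paths with $\Psi(N)-\Psi(N')=t$. Let $A_m$ be the maximum of this count over $s,s',t$. Given the initial parts, the tails satisfy an equation of the same form. Hence $A_{m+k}\le A_mA_k$, and
$$\Gamma=\lim\tfrac1m\log A_m=\inf\tfrac1m\log A_m$$
exists.

**Lemma 5.** For each $m$ there are $S,\eta>0$ with the following property. Let $\Psi_*$ be defined with numbers $z_*,\kappa_*$ within $\eta$ of $z,\kappa$, and fix $s,s',t$. Consider the pairs of paths from $(s,s')$ which belong to parameters within $\eta$ of $\lambda_0$ and satisfy
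$$|\Psi_*(N)-\Psi_*(N')-t|\le\eta .$$
They have at most $\max(A_m,16\omega_m)$ different $m$-step initial parts. If $\max(|s|,|s'|)>S$, they have at most $16\omega_m$.

*Proof.* Suppose the last assertion fails. Take counterexamples with $\eta\to0$ and $\max(|s|,|s'|)\to\infty$. Pass to a subsequence along which the set of pairs of jump words is fixed, and along which chosen extensions of these words converge. The limits lie in $\Sigma_{\lambda_0}$. We have
$$\Psi_*(N)=\text{const}(s)+\frac{2s}{1-z_*}\sum_jz_*^jn_j+O(1).$$
Divide by $\max(|s|,|s'|)$ and pass to a further subsequence. All the limiting points $(y_0,y_0')$ then lie on one straight line.

The products of cylinders divide $I^2$ into an $\omega_m\times\omega_m$ grid of nondegenerate rectangles. Each rectangle met by the line contains a point where the line crosses a grid line transversally. There are at most $2(\omega_m+1)$ such points, each in at most four rectangles. So at most $16\omega_m$ rectangles are met, a contradiction.

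This fixes $S$. Only finitely many starting cells remain. For these, the same compactness argument yields exact solutions of $\Psi(N)-\Psi(N')=t$, and hence the bound $A_m$. ∎

**Lemma 6.** $\dim(\mathcal Z;\lambda_0)\le\max(\Gamma,\log a)/\log a$.

*Proof.* Fix $m$ and take $\eta$ from Lemma 5. Let $U$ be a neighbourhood of $\lambda_0$ on which $z$ ranges in $[z_-,z_+]$. Take it so small that Lemma 2 applies, that $z_+^2<z_-$, and that $\lambda,z,\kappa(\lambda)$ vary by less than $\eta$.

Fix $\lambda_*\in\mathcal Z\cap U$ and put $\kappa_*=\kappa(\lambda_*)$. Let $\lambda\in\mathcal Z\cap U$ have the same $k$-code, and put $G_\lambda=Q_\lambda-\kappa_*P_\lambda$. By Lemma 1, $G_\lambda$ vanishes at the inverse slope of $\lambda$.

The series $G_\lambda$ and $G_{\lambda_*}$ agree up to order $k$, and $G_{\lambda_*}'(z_*)=0$. So $G_\lambda'(z_*)=O(k^3z_+^k)$. Taylor's formula and Lemma 2 now give
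$$G_\lambda(z_*)=O(k^4z_+^{2k}).$$

Divide by $z_*^k$. For all large $k$, the kneading paths of $\lambda$ from time $k$ onwards satisfy the inequality in Lemma 5, with $s,s',t$ depending only on $\lambda_*$ and $k$. So each $k$-code occurring in $\mathcal Z\cap U$ has at most $\max(A_m,16\omega_m)$ extensions to $(k+m)$-codes occurring there. By Lemma 2,
$$\dim_H(\mathcal Z\cap U)\le\frac{\log\max(A_m,16\omega_m)}{m\log(1/z_+)} .$$
Shrink $U$, let $m\to\infty$ and use (2). ∎

### 5.3 From near-coincidences to exact ones

Let $\gamma\in\mathbb R\cup\{\infty\}$. A set of pairs of cell sequences is *$\gamma$-determined* if, for every $r$, any two members which agree up to time $r-1$ have the same value of
$$(N_r-\gamma)^2-(N_r'-\gamma)^2,\qquad\text{or of }N_r-N_r'\text{ if }\gamma=\infty .$$
Let $T_m(\lambda)$ be the largest size of such a set of pairs of $m$-step paths with fixed starting cells, over all $\gamma$. It is submultiplicative in $m$. Put $\Theta(\lambda)=\lim T_m^{1/m}=\inf T_m^{1/m}$.

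Given $N$, the partner has at most two choices per step, so $\Theta\le2a$. For fixed $m$, words of length $m$ for parameters near $\lambda$ are words for $\lambda$, by compactness. Hence $\Theta$ is upper semicontinuous.

We use the following result. Let $\mu$ be the law of $\sum_{i\ge0}\rho^i\xi_i$, where $0<\rho<1$ and the $\xi_i$ are independent, identically distributed and finitely valued. Let $\mu_j$ be the law of the first $j$ terms. For $q>1$ put
$$\mathcal M_q(\mu,\varepsilon)=\sum_{k\in\mathbb Z}\mu\big([k\varepsilon,(k+1)\varepsilon)\big)^q,\qquad \tau(q)=\lim_{\varepsilon\to0}\frac{\log\mathcal M_q(\mu,\varepsilon)}{\log\varepsilon}.$$
The limit exists and is concave in $q$. The ratio $\tau(q)/(q-1)$ is nonincreasing and at most 1.

**Shmerkin's theorem** [10, Props. 5.2 and 6.8]. If $\tau$ is differentiable at $q$ and $\tau(q)<q-1$, then for every integer $D\ge1$
$$\mathcal M_q(\mu_j,\rho^{Dj})=\rho^{j(\tau(q)+o(1))}\qquad(j\to\infty).$$
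No separation condition is required.

Suppose $\tau(2)<1$. Let $q\downarrow2$ through points of differentiability, and use $\mathcal M_2\ge\mathcal M_q$. This gives
$$\mathcal M_2(\mu_j,\rho^{Dj})\ge\rho^{j(\tau(2)+o(1))}. \tag{4}$$

**Lemma 7.** $\Gamma\le\log\max(a,\Theta(\lambda_0))$. If $b=0$, then $\Gamma\le\log\Lambda(a)$.

*Proof.* We may assume $\Gamma>\log a$.

*Step 1: most pairs stay mostly near the origin.* Fix $\theta\in(0,1)$, and put $\delta=(\Gamma-\log a)/2$ and $\epsilon=\theta\delta/4$. Choose $m$ so that
$$A_m\le e^{(\Gamma+\epsilon)m},\qquad16\omega_m\le e^{(\Gamma-\delta)m},\qquad2\le e^{\epsilon m}.$$
Take $S$ from Lemma 5. For $n$ a multiple of $m$, choose $s,s',t$ realizing $A_n\ge e^{\Gamma n}$.

Cut time into blocks of length $m$. Call a block *far* if $\max(|N|,|N'|)>S$ at its start. By Lemma 5, the number of pairs with more than a fraction $\theta$ of far blocks is at most
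$$2^{n/m}e^{(\Gamma+\epsilon-\theta\delta)n}\le e^{(\Gamma-2\epsilon)n}.$$
Discard them. For large $n$, at least $\frac12e^{\Gamma n}$ pairs remain.

Each remaining pair has a block which is not far, so its cells are $O(n)$ up to time $n$. It therefore satisfies the equation, truncated at time $n$, with error $O(n^2z^n)$.

*Step 2: comparison with a self-similar measure.* Let $\ell$ be a multiple of $m$ and take $n=j\ell$. In what follows, $C$ is independent of $\ell$ and $j$.

Call a block of length $\ell$ *bad* if $\max(|N|,|N'|)>S+B\ell$ at its start. All its short blocks are then far, so there are at most $\theta j$ bad blocks.

The starting cells of a bad block are prescribed if it is the first block or follows a bad block. Otherwise they are bounded by $S+2B\ell$. So the positions and contents of the bad blocks can be chosen in at most $2^j(C\ell^2a^{2\ell})^{\theta j}$ ways.

Let $W$ be the set of strings $(N_1,\dots,N_\ell)$ occurring in paths with $|N_0|\le S+B\ell$. Then $|W|\le C\ell a^\ell$. Read $w\in W^j$ as a string of $n$ cells, and put
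$$\xi(w)=\sum_{r=1}^nz^r(N_r^2-\kappa N_r).$$
For uniformly distributed $w$, the law of $\xi(w)$ is a measure $\mu_j$ as above, with $\rho=z^\ell$.

Fix the bad blocks, and replace each of them, in both paths, by one fixed element of $W$. This maps our pairs injectively to pairs in $W^j\times W^j$ for which $\xi(w)-\xi(w')$ lies in a fixed interval of length $O(n^2z^n)$. By Cauchy–Schwarz, the number of these is
$$O\big(n^2|W|^{2j}\mathcal M_2(\mu_j,z^n)\big).$$
The omitted tail of the random series is $O(z^n)$, so $\mathcal M_2(\mu_j,z^n)$ is comparable to $\mathcal M_2(\mu,z^n)$. Taking $j$-th roots and letting $j\to\infty$ gives
$$e^{\Gamma\ell}\le2(C\ell^2a^{2\ell})^\theta\,|W|^2z^{\ell\tau(2)}. \tag{5}$$

*Step 3: the last factor in (5).* If $\tau(2)=1$, then $|W|^2z^{\ell\tau(2)}\le C\ell^2a^\ell$.

Suppose $\tau(2)<1$. Choose $H$, depending on $\ell$ but not on $j$, to be at least four times the largest of $1$, $|N_r|$ and $N_r^2$ over $W$. Take $D$ from (D), and let
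$$\mathcal P=\{(w,w')\in W^j\times W^j:\ |\xi(w)-\xi(w')|\le z^{(D+2)n}\}.$$
By (4),
$$|\mathcal P|\ge|W|^{2j}z^{n(\tau(2)+o(1))}. \tag{6}$$

To a pair in $\mathcal P$ attach the integer polynomials $\sum(N_r^2-N_r'^2)x^r$ and $\sum(N_r-N_r')x^r$. Take two pairs which agree up to time $r-1$, subtract their polynomials, and divide by $x^r$. We obtain integer polynomials $f,g$ with
$$|f(z)-\kappa g(z)|\le2z^{(D+1)n}.$$

Let $\tilde f,\tilde g$ arise in the same way from any two pairs and any time. For large $n$ we then have $|(f\tilde g-\tilde fg)(z)|<2^{-Dn}$. By (D), $f(0)\tilde g(0)=\tilde f(0)g(0)$.

So all vectors $(f(0),g(0))$ lie on one line through the origin. Either $f(0)=2\gamma g(0)$ throughout, or $g(0)=0$ throughout. This says that $\mathcal P$ is $\gamma$-determined for some $\gamma\in\mathbb R\cup\{\infty\}$. Counting block by block, with $C\ell^2$ choices of starting cells for each block, gives
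$$|\mathcal P|\le(C\ell^2T_\ell)^j .$$

If $b=0$, then $\kappa=0$, and the polynomial $\sum(N_r^2-N_r'^2)x^r$ of a pair in $\mathcal P$ must vanish identically. Otherwise, dividing by its lowest power of $x$ would contradict (D). In this case $|\mathcal P|\le(C\ell^2R_{\ell-1})^j$.

*Conclusion.* By (6), the factor $|W|^2z^{\ell\tau(2)}$ is at most $C\ell^2\max(a^\ell,T_\ell)$ in all cases. If $b=0$, we may replace $T_\ell$ by $R_{\ell-1}$. Insert this in (5), let $\ell\to\infty$, and then let $\theta\to0$. For $b=0$, use $\Lambda>a$. ∎

### 5.4 Odd integer slopes

**Lemma 8.** If $a=2p+1$, then $\Theta(a,0)=\Lambda(a)$. Moreover $\Lambda(3)=13/3$.

*Proof.* First allow only jumps in $\{-p,\dots,p\}$. By (1), all such sequences lie in $\Sigma_{(a,0)}$.

For $u\ge0$, let $\sigma(x,u)\le2$ be the number of these jumps which take $x$ to $\pm u$. Put $M\varphi(x)=\sum_{u\ge0}\sigma(x,u)^2\varphi(u)$. For even functions on $\mathbb Z+\frac12$ or on $\mathbb Z$,
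$$M\varphi(x)=\sum_{|u-x|\le p}\varphi(u)+2\sum_{0<u\le p-|x|}\varphi(u). \tag{7}$$
On $\mathbb Z+\frac12$, the function $M^m1$ counts mirror pairs with these jumps. So the growth rate $\Lambda_*$ of $\sup M^m1$ is at most $\Lambda$.

Fix $\rho>\max(\Lambda_*,a)$. For every real $\gamma$ we construct a bounded weight $\varphi\ge1$, depending only on $|x|$ for $x\in\mathbb Z+\frac12-\gamma$, with $M\varphi\le\rho\varphi$.

- On $\mathbb Z+\frac12$ take $\varphi=\sum_m\rho^{-m}M^m1$. It is nonincreasing in $|x|$, because both terms of (7) preserve this property.
- On $\mathbb Z$ take the average of the preceding weight at $x\pm\frac12$. The first term of (7) commutes with averaging. Averaging after applying the second term gives more than averaging before: the excess is $\varphi(\frac12)-\varphi(p+\frac12)\ge0$ at $x=0$, it is $\varphi(\frac12)$ for $1\le|x|\le p$, and it is 0 elsewhere.
- If $2\gamma\notin\mathbb Z$, then $\sigma\le1$, and the constant weight 1 works.

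For every $t$, Cauchy–Schwarz gives
$$\sum_{u^2-u'^2=t}\sigma(x,u)\sigma(x',u')\sqrt{\varphi(u)\varphi(u')}\le\rho\sqrt{\varphi(x)\varphi(x')} .$$
Iterating, a $\gamma$-determined set with these jumps has at most $C\rho^m$ members. For $\gamma=\infty$ it has at most $a^m$.

The only other possible jumps are $\pm(p+1)$, and they force $y=\mp\frac12$. After such a jump, that path has two continuations at each step, and its partner has at most two for each of them. Splitting at the first such jump gives $T_m\le C\sum_{i\le m}\rho^i4^{m-i}$. Mirror pairs are 0-determined, so
$$\Lambda_*\le\Lambda\le\Theta\le\max(\Lambda_*,a,4).$$
By Lemma 4, it follows that $\Lambda_*=\Lambda=\Theta$.

For $a=3$, the function $\varphi(x)=3^{-|x|}$ on $\mathbb Z+\frac12$ satisfies $M\varphi=\frac{13}3\varphi$. Hence $\Lambda_*\ge\frac{13}3$. Also $M1\le3+C\varphi$, so $M(\varphi+\varepsilon)\le(\frac{13}3+C\varepsilon)(\varphi+\varepsilon)$. This gives the reverse inequality. ∎

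### 5.5 Proof of Parts 2 and 3

If $a\notin E$, then $a$ is transcendental and $(a,0)$ is a regular point of $\mathcal Z$. Lemmas 6 and 7 give $\dim(\mathcal Z;(a,0))\le d(a)$. With Part 1, this proves Part 2 for such slopes.

The irregular parameters and the set $E\times\mathbb R$ have dimension at most 1. At every other point $\lambda$ of $\mathcal Z$, Lemmas 6 and 7 give
$$\dim(\mathcal Z;\lambda)\le\frac{\log\max(a,\Theta(\lambda))}{\log a}\le1+\frac{\log2}{\log a}. \tag{8}$$
A countable covering proves Part 3.

Near $(a,0)$ with $a$ odd, use the first bound in (8), the upper semicontinuity of $\Theta$, and Lemma 8. The same covering argument gives $\dim(\mathcal Z;(a,0))\le d(a)$. This completes the proof of the Theorem. ∎

## 6. Corollaries

**a) Dimension and area.** The set $\partial\mathcal N$ has Hausdorff dimension 2, because $d(a)>\log4/\log a\to2$ as $a\downarrow2$. It has zero area by Part 3.

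**b) Onset of negative response.** Every neighbourhood of every point $(a,0)$ with $a>2$ meets $\mathcal N$. The plots in [2] place the onset near $a=3$, but the effect is already present at slopes arbitrarily close to 2.

**c) The zero level is exceptional.** Divide a compact parameter region into squares of side $\varepsilon$. By Hölder continuity, the number of squares meeting $\{J=j\}$ has integral $O(\varepsilon^{\alpha-2})$ over $j$, for every $\alpha<1$. By Borel–Cantelli, almost every level set has dimension at most 1. The zero level has dimension 2.

**d) Large slopes.** On the positive half-integers, $M$ is symmetric. Its Rayleigh quotient at $(p-x)_+$ is $(\frac{21}8+o(1))p$. Monotonicity of $\Lambda$ and Lemma 4 then give
$$\frac{\log(21/16)+o(1)}{\log a}\le d(a)-1\le\frac{\log2}{\log a}\qquad(a\to\infty).$$

## 7. Further problems and outlook

For slopes in $E$ other than the odd integers, we have proved only that the local dimension at $(a,0)$ lies between $d(a)$ and $1+\log2/\log a$. Whether it always equals $d(a)$ remains open. We have not determined the exact local dimension away from the axis $b=0$. Nor have we treated the second version of negative response in [2], which occurs near $b=\frac12$.

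## 8. Summary

The negative response region of this model has a boundary of Hausdorff dimension 2 and zero area. Along the axis of zero bias, the local dimension of the boundary lies strictly between 1 and 2. At odd integer slopes, and at all slopes outside a zero-dimensional set, it equals $\log\Lambda(a)/\log a$, where $\Lambda(a)$ counts mirror pairs of trajectories of the unbiased map.

## References

1. R. Klages and J. R. Dorfman, Phys. Rev. Lett. **74**, 387 (1995).
2. J. Groeneveld and R. Klages, *Negative and nonlinear response in an exactly solved dynamical model of particle transport*, J. Stat. Phys. **109**, 821 (2002).
3. G. Keller, P. J. Howard and R. Klages, *Continuity properties of transport coefficients in simple maps*, Nonlinearity **21**, 1719 (2008); arXiv:0801.2413.
4. Z. Koza, *Fractal properties of the diffusion coefficient in a simple deterministic dynamical system: a numerical study*, arXiv:nlin/0403026.
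5. A. de Lima and D. Smania, *Central limit theorem for the modulus of continuity of averages of observables on transversal families of piecewise expanding unimodal maps*, arXiv:1503.01423.
6. *A law of the iterated logarithm for the modulus of continuity of SRB averages in transversal families of piecewise expanding unimodal maps*, arXiv:2612.32647.
7. W. Parry, *Representations for real numbers*, Acta Math. Acad. Sci. Hungar. **15**, 95 (1964).
8. J. C. Lagarias and Z. Maddock, *Level sets of the Takagi function: local level sets*, arXiv:1009.0855.
9. H. Furstenberg, *Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation*, Math. Systems Theory **1**, 1 (1967).
10. P. Shmerkin, *On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions*, Ann. of Math. **189**, 319 (2019); arXiv:1609.07802.
11. M. Hochman, *On self-similar sets with overlaps and inverse theorems for entropy*, Ann. of Math. **180**, 773 (2014).
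12. A. Rapaport and P. P. Varjú, *Self-similar measures associated to a homogeneous system of three maps*, arXiv:2010.01022.
13. T. Jordan and A. Rapaport, *Dimension of ergodic measures projected onto self-similar sets with overlaps*, Proc. London Math. Soc. **122**, 191 (2021).
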